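\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fcd}{\mathcal{F}cd}
\DeclareMathOperator{\Pcd}{\mathcal{P}cd}
\DeclareMathOperator{\HFcd}{\mathcal{H}_\mathcal{F}cd}
\DeclareMathOperator{\HPcd}{\mathcal{H}_\mathcal{P}cd}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\HF}{\mathcal{H}_\mathcal{F}}
\newcommand{\OF}{\mathcal{O}_\mathcal{F}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\FFP}{\mathcal{F}\mathrm{FP}}
\newcommand{\HFFP}{\mathcal{H}_\mathcal{F}\mathrm{FP}}
\newcommand{\HPFP}{\mathcal{H}_\mathcal{P}\mathrm{FP}}
\newcommand{\uR}{\underline{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}

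\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem*{IntroThmA}{Theorem \ref{theorem:dimension}}
\newtheorem*{IntroThmB}{Theorem \ref{theorem:FPn}}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\numberwithin{equation}{section}

\title[The Standard Resolution and Cohomological Mackey Functors]{The Standard Resolution and Finiteness Conditions for Cohomological Mackey Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of St.~John-Green's theorem that the dimension of a group with respect to cohomological Mackey functors equals its $\cF$-cohomological dimension, by showing that both are determined by the splitting of the same inclusion in the standard resolution. We also use this resolution to show that the two corresponding $\FP_n$ conditions agree over every commutative ring, removing a Noetherian hypothesis, and to recover the reduction to $p$-subgroups.
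\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Let $G$ be a discrete group. Whether $G$ has a finite dimensional classifying space for proper actions is decided by Bredon cohomology, whose coefficients are modules over the orbit category \cite{LueckMeintrup}. Since the Bredon cohomological dimension is hard to compute, several smaller invariants have been proposed in its place. We are concerned with two of them, defined for a commutative ring $R$ and a family $\cF$ of finite subgroups of $G$.

The first is the \emph{$\cF$-cohomological dimension} $\Fcd G$ of Nucinkis \cite{Nucinkis-GSet,Nucinkis-Easy}. It is the least length of a resolution of the trivial module $R$ by relatively projective $RG$-modules which splits over each subgroup in $\cF$.

The second comes from restricting the coefficients of Bredon cohomology. Mart\'inez-P\'erez and Nucinkis considered Mackey functor coefficients \cite{MartinezPerezNucinkis}, and Degrijse went on to consider cohomological Mackey functors \cite{Degrijse}. By work of Yoshida the latter are the modules over the Hecke category $\HF$ \cite{Yoshida}, and the resulting invariant $\HFcd G$ is the projective dimension of the fixed point functor $R^-$. For the family of all finite subgroups, Degrijse showed that $\HFcd G = \Fcd G$ provided that $\HFcd G$ is finite. St.~John-Green removed this assumption \cite[Theorem 6.2]{StJohnGreen}, and our purpose is to give a simpler proof of his theorem.

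\begin{IntroThmA}
For every $G$, $\cF$ and $R$, we have $\HFcd G = \Fcd G$.
\end{IntroThmA}

The proof in \cite{StJohnGreen} treats the two inequalities separately, each time converting a short resolution of one kind into a short resolution of the other. One inequality rests on an induction, using an auxiliary lifting property, which shows that a permutation resolution of $R$ that is exact on fixed points splits over the subgroups in $\cF$ \cite[Lemmas 5.7--5.11]{StJohnGreen}. The other rests on a lemma of Gandini, who uses the relative Schanuel lemma and an Eilenberg swindle to build a permutation resolution of length $\Fcd G$ \cite[Lemma 3.4]{Gandini}.

Neither step is needed. The standard resolution $C_*$ serves both theories at once, and each dimension is at most $n$ exactly when the cycles in degree $n$ split off. A splitting passes from one theory to the other by taking fixed points, and passes back by evaluating at $G/1$. Section \ref{section:dimension} contains the whole argument, which uses only the definitions and the comparison theorem for resolutions.

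The ingredients are classical. The complex $C_*$ goes back to Adamson in the case of a single subgroup \cite{Adamson} and was used for families by Nucinkis \cite{Nucinkis-Easy}. The splitting criterion is that of \cite[VIII.2.1]{Brown}. The closest earlier argument is the proof of Gandini's lemma, which begins by splitting the standard resolution. What we add is the observation that this splitting already characterises both dimensions.

The remaining sections give further uses of $C_*$, and the proof of Theorem \ref{theorem:dimension} does not depend on them. In Section \ref{section:Bredon} we check that $\HFcd G$ agrees with Degrijse's definition by Bredon cohomology. In Section \ref{section:FPn} we prove the following, which is \cite[Theorem 5.1]{StJohnGreen} when $R$ is Noetherian and answers \cite[Question 5.21]{StJohnGreen} in general.

\begin{IntroThmB}
Over any commutative ring, the conditions $\HFFP_n$ and $\FFP_n$ are equivalent.
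\end{IntroThmB}

In Section \ref{section:p subgroups} we recover the reduction to subgroups of prime power order \cite[Theorem 7.1]{StJohnGreen}.

\begin{Remark}
Throughout, $R$ is any commutative ring with unit and $\cF$ is any non-empty set of finite subgroups of $G$ closed under conjugation and passage to subgroups. In particular $1 \in \cF$. Dimensions may be infinite.
\end{Remark}

\section{Preliminaries}\label{section:preliminaries}

Unadorned tensor products are over $R$ and carry the diagonal action. For a resolution $Q_*$ of an object $A$ we write $d_i : Q_i \to Q_{i-1}$ for the differentials, where $Q_{-1} = A$ and $d_0$ is the augmentation. The term $Q_{-1}$ is included only when we speak of the \emph{augmented} complex.

\subsection{Cohomological Mackey Functors}

The \emph{Hecke category} $\HF$ has an object $G/H$ for each $H \in \cF$, and its morphisms from $G/H$ to $G/K$ are the $RG$-homomorphisms $R[G/H] \to R[G/K]$. An \emph{$\HF$-module} is an $R$-linear contravariant functor from $\HF$ to $R$-modules. As in \cite{StJohnGreen}, this is our model for cohomological Mackey functors. Kernels, images and direct sums are formed objectwise.

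An $RG$-module $V$ has a \emph{fixed point functor} $V^-$, given by
\[ V^-(G/H) = \Hom_{RG}(R[G/H], V) = V^H. \]
The functor $V \mapsto V^-$ preserves kernels and direct sums. In the other direction, if $M$ is an $\HF$-module then the right multiplications on $R[G/1] = RG$ make $M(G/1)$ a left $RG$-module, functorially in $M$. We have $V^-(G/1) = V$.

The representable $\HF$-modules are by definition the $R[G/H]^-$ with $H \in \cF$. Their direct sums are the \emph{free} modules, which are therefore the modules $(RX)^-$ for $X$ a $G$-set with stabilisers in $\cF$. The projective modules are the direct summands of free ones. A module is \emph{finitely generated} if it is a quotient of such an $(RX)^-$ where $X$ has finitely many orbits.

The dimension $\HFcd G$ is the least length of a projective resolution of $R^-$. We say $G$ is $\HFFP_n$ if $R^-$ has a projective resolution which is finitely generated in degrees at most $n$.

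\subsection{\texorpdfstring{$\cF$}{F}-Cohomology}

Let $\Delta = \coprod_{H \in \cF} G/H$. An $RG$-module is \emph{$\cF$-projective} if it is a direct summand of $N \otimes R\Delta$ for some $RG$-module $N$. An exact complex of $RG$-modules is \emph{$\cF$-split} if it splits, that is, has a contracting homotopy, over $RH$ for each $H \in \cF$. By an \emph{$\cF$-resolution} we mean a resolution of $R$ by $\cF$-projective modules whose augmented complex is $\cF$-split.

The dimension $\Fcd G$ is the least length of an $\cF$-resolution. We say $G$ is $\FFP_n$ if it has an $\cF$-resolution which is finitely generated in degrees at most $n$.

\subsection{The Comparison Theorem}

Any two projective resolutions of $R^-$ are chain homotopy equivalent by maps lifting the identity, and so are any two $\cF$-resolutions. In both cases this is the usual comparison argument \cite[\S I.7]{Brown}, which needs only that $\Hom(P,-)$ takes the augmented complex of one resolution to an exact complex whenever $P$ is a term of a resolution of the same kind. For $\cF$-resolutions this holds because
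\[ \Hom_{RG}(N \otimes R\Delta, -) \cong \prod_{H \in \cF} \Hom_{RH}(N, -). \]

\section{Cohomological dimension for cohomological Mackey functors}\label{section:dimension}

This section proves the main result, Theorem \ref{theorem:dimension}. The \emph{standard resolution} has terms $C_i = R[\Delta^{i+1}] = (R\Delta)^{\otimes (i+1)}$, with $C_{-1} = R$, and differentials
\[ d_i(x_0, \ldots, x_i) = \sum_{j=0}^{i} (-1)^j (x_0, \ldots, \widehat{x_j}, \ldots, x_i). \]

\begin{Lemma}\label{lemma:standard}
$C_*$ is an $\cF$-resolution, and $C_*^-$ is a free resolution of $R^-$.
\end{Lemma}
\begin{proof}
For $i \ge 0$, the module $C_i = C_{i-1} \otimes R\Delta$ is $\cF$-projective, and $C_i^-$ is free because $\Delta^{i+1}$ has stabilisers in $\cF$. Given $H \in \cF$, choose a point $v \in \Delta$ fixed by $H$. Since
\[ d(v \otimes c) = c - v \otimes dc, \]
the map $c \mapsto v \otimes c$ is an $RH$-linear contraction of the augmented complex. So that complex is $\cF$-split. The contraction restricts to the $H$-fixed points, so $C_*^H \to R \to 0$ is exact.
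\end{proof}

\begin{Lemma}\label{lemma:splitting}
Let $Q_*$ be either an $\cF$-resolution or a projective resolution of $R^-$, and let $n \ge 0$. There is a resolution of the same kind and of length at most $n$ if and only if $Z = \Ker d_n$ is a direct summand of $Q_n$.
\end{Lemma}
\begin{proof}
If there is such a resolution then $H^{n+1} \Hom(Q_*, Z) = 0$ by the comparison theorem. The epimorphism $Q_{n+1} \to Z$ given by $d_{n+1}$ is a cocycle, so it equals $r \circ d_{n+1}$ for some $r : Q_n \to Z$. Thus $r$ is the identity on $Z$.

Conversely, if $Q_n = Z \oplus Y$ then
\[ 0 \longrightarrow Y \longrightarrow Q_{n-1} \longrightarrow \cdots \longrightarrow Q_{-1} \longrightarrow 0 \]
is a direct summand of the augmented complex of $Q_*$. Exactness, $\cF$-splitting, projectivity and $\cF$-projectivity all pass to direct summands, so this is a resolution of the same kind.
\end{proof}

\begin{Theorem}\label{theorem:dimension}
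For every $G$, $\cF$ and $R$, we have $\HFcd G = \Fcd G$.
\end{Theorem}
\begin{proof}
Fix $n \ge 0$ and let $Z$ be the kernel of $d_n : C_n \to C_{n-1}$, so that $Z^-$ is the kernel of $d_n^-$. By Lemmas \ref{lemma:standard} and \ref{lemma:splitting},
\begin{align*}
\Fcd G \le n \quad &\Longleftrightarrow \quad \text{$Z \hookrightarrow C_n$ has a retraction,} \\
\HFcd G \le n \quad &\Longleftrightarrow \quad \text{$Z^- \hookrightarrow C_n^-$ has a retraction.}
\end{align*}
If $r$ is a retraction of the first inclusion then $r^-$ is a retraction of the second. If $\rho$ is a retraction of the second then $\rho(G/1)$ is a retraction of the first.
\end{proof}

\begin{Remark}
We did not use that the subgroups in $\cF$ are finite. With the definitions of Section \ref{section:preliminaries}, the theorem holds for any family of subgroups, for example the virtually cyclic ones.
\end{Remark}

\section{Bredon Cohomology with Cohomological Mackey Coefficients}\label{section:Bredon}

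The result of this section is \cite[Proposition 4.9]{StJohnGreen}, which we prove by comparing two standard resolutions. For related statements with fixed point coefficients, see \cite[Theorem 3.2]{Nucinkis-Easy} and \cite[Theorem 1.1]{PamukYalcin}.

The \emph{orbit category} $\OF$ consists of the $G$-sets $G/H$ with $H \in \cF$ and the $G$-maps between them. An $\OF$-module is a contravariant functor from $\OF$ to $R$-modules, and Bredon cohomology is $H^*_{\OF}(G,-) = \Ext^*_{\OF}(\uR,-)$, where $\uR$ is the constant functor. Linearising $G$-maps gives a functor $\OF \to \HF$, and we write $\Res$ for restriction along it.

\begin{Prop}\label{prop:Bredon}
For every $\HF$-module $M$,
\[ H^*_{\OF}(G, \Res M) \cong \Ext^*_{\HF}(R^-, M). \]
\end{Prop}
\begin{proof}
A $G$-set $X$ with stabilisers in $\cF$ gives a free $\OF$-module $R[X^-]$, with value $R[X^H]$ at $G/H$. Composing with the inclusions $R[X^H] \subseteq (RX)^H$ gives a map, natural in $X$,
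\[ \Mor_{\HF}\big((RX)^-, M\big) \longrightarrow \Mor_{\OF}\big(R[X^-], \Res M\big). \]
For $X = G/K$ the Yoneda lemma identifies this with the identity of $M(G/K)$. Both sides take disjoint unions to products, so it is an isomorphism for all $X$.

Let $B_i = R[(\Delta^{i+1})^-]$, with differentials given by the same formula as for $C_*$. At $G/H$ this is the standard complex of the non-empty set $\Delta^H$, which is contracted as in Lemma \ref{lemma:standard}. So $B_*$ is a free resolution of $\uR$. The differentials are alternating sums of $G$-maps, so the isomorphisms above identify the cochain complexes $\Mor_{\HF}(C_*^-, M)$ and $\Mor_{\OF}(B_*, \Res M)$.
\end{proof}

\begin{Remark}
It follows that $\HFcd G$ is the supremum of the $n$ for which some $H^n_{\OF}(G, \Res M)$ is non-zero. This is the definition in \cite{Degrijse}, so Theorem \ref{theorem:dimension} holds for that definition too.
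\end{Remark}

\section{\texorpdfstring{$\FP_n$}{FPn} Conditions for cohomological Mackey functors}\label{section:FPn}

In this section we prove Theorem \ref{theorem:FPn}. The idea, familiar from Wall's work on finite domination \cite{Wall}, is to use a chain homotopy to push a resolution into a finitely generated part of itself.

\begin{Theorem}\label{theorem:FPn}
For any commutative ring $R$ and $n \in \NN \cup \{\infty\}$, the following are equivalent:
\begin{enumerate}
\item $G$ is $\HFFP_n$.
\item $G$ is $\FFP_n$.
\item $C_*$ is chain homotopy equivalent to a complex $P_*$ of $RG$-modules which is finitely generated in degrees at most $n$.
\end{enumerate}
\end{Theorem}

The proof needs two lemmas.

\begin{Lemma}\label{lemma:evaluation}
If $F_*$ is a projective resolution of $R^-$, then $F_*(G/1)$ is an $\cF$-resolution, chain homotopy equivalent to $C_*$.
\end{Lemma}
\begin{proof}
Each $F_i(G/1)$ is a summand of a direct sum of modules $R[G/H]$ with $H \in \cF$, so is $\cF$-projective. By Lemma \ref{lemma:standard} and the comparison theorem, $F_*$ and $C_*^-$ are chain homotopy equivalent, as are their augmented complexes. Evaluating at $G/1$ gives the same for $F_*(G/1)$ and $C_*$. Finally, being $\cF$-split is invariant under chain homotopy equivalence.
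\end{proof}

\begin{Lemma}\label{lemma:shrink}
Assume condition (3), and let $k$ be an integer with $0 \le k \le n$. If $F_*$ is a free resolution of $R^-$ which is finitely generated in degrees less than $k$, then $F_k$ has a finitely generated free submodule $F'$ with $d_k(F') = d_k(F_k)$.
\end{Lemma}
\begin{proof}
Write $F_i = V_i^-$ with $V_i = RX_i$, so that $V_* = F_*(G/1)$. The differentials of $F_*$ commute with the inclusions $V_i^H \subseteq V_i$ induced by $RG \to R[G/H]$. They are therefore the restrictions of the differentials of $V_*$ to fixed points.

By Lemma \ref{lemma:evaluation} and (3) there are chain maps $\alpha : V_* \to P_*$ and $\beta : P_* \to V_*$ and a homotopy $h$ with $\id - \beta\alpha = dh + hd$. Consider the endomorphism
\[ u = \id - d_{k+1} h_k = \beta_k \alpha_k + h_{k-1} d_k \]
of $V_k$, where terms involving $h_{k-1}$ are omitted if $k = 0$. The first expression shows that $d_k u = d_k$. The second shows that $u(V_k)$ lies in the finitely generated submodule $\beta_k(P_k) + h_{k-1}(V_{k-1})$, and hence in $RX'$ for some union $X' \subseteq X_k$ of finitely many orbits. For $H \in \cF$ and $x \in V_k^H$, the element $u(x)$ lies in $(RX')^H$ and has the same image under $d_k$ as $x$. So we may take $F' = (RX')^-$.
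\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:FPn}]
A finitely generated $\HF$-module takes a finitely generated $RG$-module as its value at $G/1$, so (1) implies (2) by Lemma \ref{lemma:evaluation}. That (2) implies (3) is the comparison theorem.

Assume (3) and start with any free resolution $F_*$ of $R^-$. For each $k \le n$ in turn, replace $F_k$ by the module $F'$ of Lemma \ref{lemma:shrink} and choose new free terms in higher degrees to complete the resolution. Step $k$ does not alter the degrees below $k$, so this proves (1), including when $n = \infty$.
\end{proof}

\section{The family of \texorpdfstring{$p$}{p}-Subgroups}\label{section:p subgroups}

Let $\cP$ consist of the trivial subgroup and the $p$-groups in $\cF$, for all primes $p$ not invertible in $R$. For $R = \ZZ$, $\FF_q$ or $\ZZ_{(q)}$ the next result is \cite[Theorem 7.1]{StJohnGreen}. As there, the averaging comes from Leary and Nucinkis \cite{LearyNucinkis}.

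\begin{Theorem}\label{theorem:p subgroups}
$\HFcd G = \HPcd G$, and for $n \in \NN \cup \{\infty\}$ the conditions $\HFFP_n$ and $\HPFP_n$ are equivalent.
\end{Theorem}
\begin{proof}
Let $C'_*$ be the standard resolution for $\cP$. Its terms are $\cF$-projective, and we claim that its augmented complex is $\cF$-split.

Fix $H \in \cF$. Given a maximal ideal $\mathfrak{m}$ of $R$, let $S$ be a Sylow $p$-subgroup of $H$ if $R/\mathfrak{m}$ has characteristic $p > 0$, and let $S = 1$ otherwise. Then $S \in \cP$ and $\lvert H : S \rvert \notin \mathfrak{m}$. Hence there is an equation $\sum_S r_S \lvert H : S \rvert = 1$ in $R$, where $S$ runs over the subgroups of $H$ lying in $\cP$. The element
\[ v = \sum_S r_S \sum_{xS \in H/S} xS \in C'_0 \]
is fixed by $H$ and has $d_0 v = 1$. As in Lemma \ref{lemma:standard}, the map $c \mapsto v \otimes c$ is an $RH$-linear contraction, which proves the claim.

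Thus $C'_*$ is both an $\cF$-resolution and a $\cP$-resolution. Lemma \ref{lemma:splitting} gives $\Fcd G = \Pcd G$, and Theorem \ref{theorem:dimension} gives the first assertion. By the comparison theorem $C'_*$ is chain homotopy equivalent to $C_*$, so condition (3) of Theorem \ref{theorem:FPn} is the same for the two families. This gives the second.
\end{proof}

\begin{thebibliography}{MPN06}

\bibitem[Ada54]{Adamson}
I.~T. Adamson, \emph{Cohomology theory for non-normal subgroups and non-normal fields}, Proc. Glasgow Math. Assoc. \textbf{2} (1954), 66--76.

\bibitem[Bro82]{Brown}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics, vol.~87, Springer-Verlag, New York, 1982.

\bibitem[Deg13]{Degrijse}
D.~Degrijse, \emph{Bredon cohomological dimensions for proper actions and Mackey functors}, 2013, arXiv:1305.1227.

\bibitem[Gan11]{Gandini}
G.~Gandini, \emph{Cohomological invariants and the classifying space for proper actions}, 2011, arXiv:1106.3022.

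\bibitem[LM00]{LueckMeintrup}
W.~L\"uck and D.~Meintrup, \emph{On the universal space for group actions with compact isotropy}, Geometry and topology: Aarhus (1998), Contemp. Math., vol.~258, Amer. Math. Soc., 2000, pp.~293--305.

\bibitem[LN10]{LearyNucinkis}
I.~J. Leary and B.~E.~A. Nucinkis, \emph{On groups acting on contractible spaces with stabilizers of prime-power order}, J. Group Theory \textbf{13} (2010).

\bibitem[MPN06]{MartinezPerezNucinkis}
C.~Mart\'inez-P\'erez and B.~E.~A. Nucinkis, \emph{Cohomological dimension of Mackey functors for infinite groups}, J. London Math. Soc. (2) \textbf{74} (2006), 379--396.

\bibitem[Nuc99]{Nucinkis-GSet}
B.~E.~A. Nucinkis, \emph{Cohomology relative to a $G$-set and finiteness conditions}, Topology Appl. \textbf{92} (1999), 153--171.

\bibitem[Nuc00]{Nucinkis-Easy}
B.~E.~A. Nucinkis, \emph{Is there an easy algebraic characterisation of universal proper $G$-spaces?}, Manuscripta Math. \textbf{102} (2000), 335--345.

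\bibitem[PY12]{PamukYalcin}
S.~Pamuk and E.~Yal\c{c}{\i}n, \emph{Relative group cohomology and the orbit category}, 2012, arXiv:1205.1120.

\bibitem[SJG13]{StJohnGreen}
S.~St.~John-Green, \emph{Cohomological finiteness conditions for Mackey and cohomological Mackey functors}, 2013, arXiv:1310.6262.

\bibitem[Wal66]{Wall}
C.~T.~C. Wall, \emph{Finiteness conditions for CW complexes. II}, Proc. Roy. Soc. London Ser. A \textbf{295} (1966), 129--139.

\bibitem[Yos83]{Yoshida}
T.~Yoshida, \emph{On $G$-functors. II. Hecke operators and $G$-functors}, J. Math. Soc. Japan \textbf{35} (1983), 179--190.

\end{thebibliography}

\end{document}
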